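\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{hopf}{Hopf Extension Theorem}

\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\Sig}{\Sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title{A Short Proof of O'Neill's Theorem for Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Govindan, Laraki and Pahl proved that, once duplicate strategies are allowed, a small payoff perturbation can replace the components of equilibria of a finite game by any prescribed finite set of nearby completely mixed profiles, with any prescribed indices $\pm1$ that add up to the index of each component. We give a short proof of this theorem. One player is paid to forecast play, a second is paid to repeat the forecast, and every player is paid to follow a recommendation computed from what he hears. No triangulation is used, and all indices are read off a $2\times2$ game. The construction also allows the prescribed profiles to lie on the boundary of the strategy space.
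\end{abstract}

\maketitle

\section{Introduction}

A central question in the theory of refinements is which equilibria survive small changes in payoffs \cite{KM}. The fixed point index gives a partial answer. A component of equilibria with nonzero index survives every small perturbation \cite{R}, but a component with index zero may survive as well \cite{HH}. For maps the picture is sharper. By O'Neill's Theorem \cite[Theorem 5.2]{O}, a component of fixed points can be replaced, under a small perturbation of the map, by finitely many prescribed points, subject only to their indices adding up to that of the component.

Duplicate strategies close the gap between maps and games. Govindan and Wilson \cite{GW} showed that a component of index zero can be removed by an arbitrarily small perturbation of a suitable equivalent game. Govindan, Laraki and Pahl \cite{GLP} then obtained the analog of O'Neill's Theorem, in which both the equilibria of the perturbed game and their indices are prescribed. Their proof, the only one we know of, first builds a map with the right fixed points and then converts it into a game. The conversion takes most of its nine steps and an appendix. It involves two successive triangulations in general position, an intermediate game in polytope form, a piecewise linear convex penalty, and a perturbation with five parts.

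This paper proves the same theorem with a direct conversion. The perturbed game is given by the three formulas in \eqref{payoffs} below, and its equilibria are found by hand. To see what they look like, give each of two players two duplicates, $+$ and $-$, of one and the same strategy. Fix $r\in\{-1,+1\}$ and add a small multiple of the following payoffs.
\begin{equation}\label{twobytwo}
\begin{array}{c|c|c|}
\multicolumn{1}{c}{} & \multicolumn{1}{c}{+} & \multicolumn{1}{c}{-}\\ \cline{2-3}
+ & (-r,\,1) & (r,\,0)\\ \cline{2-3}
- & (r,\,0) & (-r,\,1)\\ \cline{2-3}
\end{array}
\end{equation}
For $r=+1$ this is matching pennies, whose only equilibrium is uniform mixing. For $r=-1$ it is a coordination game, which has two strict equilibria besides uniform mixing. Indices add up to $+1$ and strict equilibria have index $+1$, so in both cases uniform mixing has index $r$. Games of these two types appear in the introductory example of \cite{GLP}. We arrange that \emph{every} equilibrium of the perturbed game has this form.

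Several of our ingredients come from earlier work. The division into a topological part and a game-theoretic part is that of \cite{GW} and \cite{GLP}. Our topological part, which applies the Hopf Extension Theorem and then shortens the displacement, follows \cite{O} and Step 2 of \cite{GLP}. Payoff-irrelevant coordinates that let one player track another are also used in \cite{GLP}. The idea of locating approximate fixed points with a game in which one player minimizes a squared distance and another imitates him is due to McLennan and Tourky \cite{MT}, and imitation games have recently been used to keep track of indices in complexity theory \cite{KPPY}. In those two papers the constructed game need not be close to a given one. We add two devices. The first is a counting argument, which shows that a small flat bonus makes the players of a given game obey the messages of an imitation game. The second is an extra coordinate, which carries the sign of the index and lets the recommended profile be constant near each prescribed point.

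Section \ref{sec:def} collects definitions and states the theorem. Section \ref{sec:guide} explains the construction informally and lists the notation. Section \ref{sec:proof} gives the proof in five steps. The Appendix treats profiles that are not completely mixed.

\section{Definitions and Statement of the Theorem}\label{sec:def}

Let $G$ be a finite game with players $n=1,\dots,N$, where $N\ge2$.\footnote{The proof in \cite{GLP} also assumes at least two players. With one player the set of equilibria is always convex, and the theorem fails.} Player $n$ has pure strategies $S_n$, mixed strategies $\Sig_n$, and a payoff function $G_n$, extended multilinearly to $\Sig=\prod_n\Sig_n$. For $V\subseteq\Sig$, we write $\partial V$ for its boundary in the affine hull of $\Sig$. The Euclidean norm is $|\cdot|$.

The \emph{loss} from playing $\tau_n\in\Sig_n$ against $\s\in\Sig$ is
\[
L_n(\tau_n,\s)=\max_{s_n\in S_n}G_n(s_n,\s_{-n})-G_n(\tau_n,\s_{-n}).
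\]
It is continuous, nonnegative, affine in $\tau_n$ and independent of $\s_n$. The best-reply correspondence is $\BR$. For $\eta>0$, let $\BR_\eta(\s)$ be the set of $\tau\in\Sig$ with $L_n(\tau_n,\s)<\eta$ for all $n$. This set is convex and contains $\BR(\s)$.

A game $\hat G$ with finite strategy sets $\hat S_n\supseteq S_n$ is \emph{obtained from $G$ by adding duplicate strategies} if there are maps $\phi_n:\hat S_n\to\Sig_n$, equal to the identity on $S_n$, such that $\hat G_n(\hat s)=G_n(\phi_1(\hat s_1),\dots,\phi_N(\hat s_N))$ for all $n$ and $\hat s$. The affine extensions of the $\phi_n$ \emph{project} the mixed profiles of $\hat G$ onto $\Sig$ and preserve payoffs, so $\hat G$ is equivalent to $G$ in the sense of \cite{GLP}. An \emph{$\e$-perturbation} of $\hat G$ has the same strategies as $\hat G$, and each of its payoffs is within $\e$ of the corresponding payoff of $\hat G$.

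\subsection{Fixed Point Index}
Let $X$ be a compact convex subset of a Euclidean space, and let $\varphi:X\twoheadrightarrow X$ be upper semicontinuous with nonempty compact convex values. The index of $\varphi$ is defined over every compact $Q\subseteq X$ whose boundary in $X$ contains no fixed point. We use the following standard facts; see \cite{M}.
\begin{enumerate}
\item[(I1)] The index depends on $Q$ only through the fixed points it contains. It is constant along a homotopy $\lambda\varphi+(1-\lambda)\varphi'$, $\lambda\in[0,1]$, with no fixed point on the boundary of $Q$.
\item[(I2)] The index of a product is the product of the indices, and a constant map has index $+1$ over $X$.
\item[(I3)] Suppose $\varphi$ is a function and $Q$ is a full-dimensional smooth manifold with boundary in the interior of $X$. Then the index is the degree of $u/|u|$ on the boundary of $Q$, where $u=\mathrm{Id}-\varphi$ is the \emph{displacement}. If $u$ is affine and nonsingular and vanishes inside $Q$, this degree is the sign of its determinant.
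\end{enumerate}
The index of a component of equilibria is the index of $\BR$ over a closed neighborhood that contains no other equilibria. We need two facts about it.
\begin{enumerate}
\item[(I4)] The indices of the components of a game add up to $+1$, and a strict equilibrium has index $+1$.
\item[(I5)] The index of an isolated equilibrium is unchanged when pure strategies that are not best replies to it are deleted.\footnote{Near the equilibrium, $\BR$ takes its values in the face spanned by the remaining strategies, so this is the commutativity property of the index. See also \cite[Property I.3]{PP}.}
\end{enumerate}
The only other tool is the following classical theorem.

\begin{hopf}
Let $M$ be a compact, connected, oriented smooth manifold with boundary, of dimension $m\ge2$. If $u:\partial M\to\R^m\setminus\{0\}$ is continuous and $u/|u|$ has degree zero, then $u$ has a continuous extension $M\to\R^m\setminus\{0\}$.
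\end{hopf}

The extension of $u/|u|$ is \cite[Chapter 5, Theorem 1.8]{H}, and $\log|u|$ extends by Tietze's Theorem.

\subsection{Statement of the Theorem}
Denote the components of equilibria of $G$ by $C_1,\dots,C_k$ and their indices by $c_1,\dots,c_k$.

\begin{theorem}[Govindan, Laraki and Pahl]\label{main}
Given $\e>0$, the components have pairwise disjoint neighborhoods $V_1,\dots,V_k$ in $\Sig$ with the following property. Take finitely many distinct profiles $\s^{ij}\in V_i\setminus\partial V_i$ and signs $r_{ij}\in\{-1,+1\}$ with $\sum_jr_{ij}=c_i$ for every $i$. Then some game $\hat G$, obtained from $G$ by adding duplicate strategies, has an $\e$-perturbation $\hat G^\e$ such that:
\begin{enumerate}
\item $\hat G^\e$ has one equilibrium $\hat\s^{ij}$ projecting to each $\s^{ij}$, and no other equilibria;
\item $\hat\s^{ij}$ has index $r_{ij}$.
\end{enumerate}
\end{theorem}

When $c_i=0$, we may choose no profile in $V_i$. The profiles in the theorem are completely mixed, but our construction removes this restriction at little cost.

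\begin{corollary}\label{cor}
Theorem \ref{main} remains true if the $\s^{ij}$ are allowed to be any distinct points with $\s^{ij}\in V_i$. In particular, they may be chosen in the components themselves.
\end{corollary}

\section{A Guide to the Proof of Theorem \ref{main}}\label{sec:guide}

We work in $Z=\Sig\times[-1,1]$. Steps 1 and 2 produce a map $F=(f,h):Z\to Z$ whose first component $f$ recommends approximate best replies, and whose fixed points are the points $(\s^{ij},0)$. Near such a point $f$ is constant. On $\Sig$ alone this would force the index to be $+1$. On $Z$, the slope of $h$ in the last coordinate can supply either sign.

Step 3 turns $F$ into a game. Every player chooses an \emph{action}, which is one of finitely many mixed strategies of $G$. Players 1 and 2 also choose a \emph{message} from a fine finite subset of $Z$. Player 1 is paid for the accuracy of his message as a forecast, and player 2 is paid for sending the same message. Each player listens to a message other than his own, and earns a bonus $\beta$ if his action is the one that $f$ recommends at that message.

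Step 4 shows that the recommendations are obeyed. Forecast errors are penalized quadratically, so the messages sent in equilibrium are all nearest to a single point $y\in Z$. There are at most $K$ such messages, where $K$ depends on the dimension of $\Sig$ but not on the mesh. Some recommendation therefore carries an expected bonus of at least $\beta/K$. We choose $f$ so that this exceeds the loss from following it. Obedience then makes $y$ an approximate fixed point of $F$.

Step 5 solves the game near a fixed point. There only one action is ever recommended to each player, so the actions are pure. What remains is a one-dimensional game in the last coordinate of the messages. It has a single equilibrium, on whose support the game is \eqref{twobytwo}.

\begin{table}[ht]
\caption{Notation}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|}
\hline
$\beta$, $K$, $\eta$ & Bonus, bound on the number of messages sent, tolerated loss (Step 1)\\ \hline
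$F=(f,h)$ & Self-map of $Z$ with fixed points $z^{ij}=(\s^{ij},0)$ (Step 2)\\ \hline
$O^{ij}$ & Neighborhood of $z^{ij}$ on which $F$ is affine (Step 2)\\ \hline
$A=B\times T$, $\delta$ & Set of messages and its mesh (Step 3)\\ \hline
$P(y)$ & Messages nearest to $y\in Z$ (Step 3)\\ \hline
$x_n$, $a_n$ & Action and message of player $n$ (Step 3)\\ \hline
$Y$, $y$ & Point forecast by player 1, and its expectation (Steps 3 and 4)\\ \hline
\end{tabular}
\end{table}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $d=\dim\Sig$. If $d=0$ we can take $\hat G^\e=G$, so assume $d\ge1$.

\step{1} We choose the neighborhoods and approximate $\BR$ by a function. Set
\[
\beta=\frac{\e}{2N+5},\qquad K=2\cdot3^d,\qquad \eta=\frac{\beta}{2K}.
\]
Let $V_i=\{\s\in\Sig:\operatorname{dist}(\s,C_i)<\rho\}$, where $\rho>0$ is so small that the closures $\bar V_i$ are pairwise disjoint and $\s\in\BR_\eta(\s)$ for all $\s\in\bigcup_iV_i$.

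The set $U_i=V_i\setminus\partial V_i$ consists of the completely mixed profiles in $V_i$, and it is connected. Indeed, $V_i$ is connected and open in $\Sig$, so any two points of $U_i$ are joined by a path in $V_i$. Moving this path slightly toward the barycenter of $\Sig$, and adding a short segment at each end, gives a path in $U_i$.

\begin{lemma}\label{logit}
There is a continuous $f^0:\Sig\to\Sig$ such that $f^0(\s)\in\BR_\eta(\s)$ for all $\s$, all fixed points of $f^0$ lie in $\bigcup_iU_i$, and the index of $f^0$ over $\bar V_i$ is $c_i$.
\end{lemma}

\begin{proof}
The compact set $\Sig\setminus\bigcup_iV_i$ contains no equilibrium, so there is $\eta'\in(0,\eta]$ such that $\s\notin\BR_{\eta'}(\s)$ on this set. Let $f^0$ be the logit response \cite{MP}: the probability of $s_n$ under $f^0_n(\s)$ is proportional to $e^{-\kappa L_n(s_n,\s)}$. Some pure strategy has loss zero, so the normalizing sum is at least $1$. Since $\ell e^{-\kappa\ell}\le1/\kappa$ for $\ell\ge0$, we get $L_n(f^0_n(\s),\s)\le|S_n|/\kappa$, which is less than $\eta'$ for large $\kappa$.

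For every $\lambda\in[0,1]$, the correspondence $\lambda f^0+(1-\lambda)\BR$ is then contained in $\BR_{\eta'}$, so it has no fixed point outside $\bigcup_iV_i$. By (I1), $f^0$ has index $c_i$ over $\bar V_i$. Its fixed points lie in $\bigcup_iU_i$ because its values are completely mixed.
\end{proof}

\step{2} Fix profiles $\s^{ij}$ and signs $r_{ij}$ as in the theorem. Let $Z=\Sig\times[-1,1]$ and $z^{ij}=(\s^{ij},0)$, and define
\[
F^{ij}(\s,t)=(\s^{ij},\,-3r_{ij}t).
\]
The displacement of $F^{ij}$ vanishes only at $z^{ij}$. Its determinant is $1+3r_{ij}$, which has the sign $r_{ij}$.

\begin{lemma}\label{map}
There is a continuous map $F=(f,h):Z\to\Sig\times[-1,1]$ such that:
\begin{enumerate}
\item $f(\s,t)\in\BR_\eta(\s)$ for all $(\s,t)\in Z$;
\item the fixed points of $F$ are exactly the $z^{ij}$;
\item $F=F^{ij}$ on a neighborhood $O^{ij}$ of $z^{ij}$.
\end{enumerate}
\end{lemma}

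\begin{proof}
Balls and interiors are taken in the affine hull of $Z$, which has dimension $d+1\ge2$. Let $F^0(\s,t)=(f^0(\s),0)$ and $u^0=\mathrm{Id}-F^0$. Every zero of $u^0$ lies in one of the connected open sets $W_i=U_i\times(-1,1)$, and the zeros in $W_i$ form a compact set. Choose a compact, connected, smooth $(d+1)$-manifold with boundary $M_i\subset W_i$ whose interior contains these zeros and the points $z^{ij}$.\footnote{Enlarge the set to be covered to a nonempty compact connected set $Q\subset W_i$. Take a smooth function $g$ with compact support in $W_i$ that equals $1$ on $Q$, and a regular value $v\in(0,1)$. Let $M_i$ be the component of $\{g\ge v\}$ that contains $Q$.} By Lemma \ref{logit}, (I1) and (I2), the index of $F^0$ over $M_i$ is $c_i$.

Take disjoint closed balls $D^{ij}$, centered at the $z^{ij}$, in the interior of $M_i$. Define $u=u^0$ outside the interiors of the $M_i$, and $u=\mathrm{Id}-F^{ij}$ on $D^{ij}$. It remains to define $u$ inside $M_i'=M_i\setminus\bigcup_j\operatorname{int}D^{ij}$, which is connected because $d+1\ge2$. The boundary orientation of $M_i'$ reverses that of each sphere $\partial D^{ij}$. So by (I3), the degree of $u/|u|$ on $\partial M_i'$ is $c_i-\sum_jr_{ij}=0$. The Hopf Extension Theorem now extends $u$ to a continuous map on $Z$ whose only zeros are the $z^{ij}$.

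We next shorten $u$. For $z=(\s,t)$, let $\Phi(z)=\BR_\eta(\s)\times[-1,1]$. This is a convex subset of $Z$ that contains $F^0(z)$. Let $\xi:Z\to[0,1]$ be continuous, equal to $1$ on $\bigcup_iM_i$, and with compact support in $\bigcup_iW_i$. On that support, $z$ is interior to $Z$ and $\s\in\BR_\eta(\s)$. By compactness and the continuity of the losses, there is $\gamma>0$ such that $\Phi(z)$ contains the closed $\gamma$-ball around $z$ whenever $\xi(z)>0$. Put
\[
F(z)=(1-\xi(z))\,F^0(z)+\xi(z)\Bigl(z-\frac{\gamma\,u(z)}{\max\{\gamma,|u(z)|\}}\Bigr).
\]
By convexity $F(z)\in\Phi(z)$, which gives (1). Since $u=u^0$ wherever $\xi<1$, the vector $z-F(z)$ is always a positive multiple of $u(z)$, which gives (2). Near $z^{ij}$ we have $\xi=1$ and $|u|<\gamma$, which gives (3).
\end{proof}

\step{3} We define the game. It depends on a mesh $\delta$, the reciprocal of a large integer. All the objects chosen so far are independent of $\delta$. We take $\delta$ smaller than the distance between any two of the $\s^{ij}$, and so small that $(\s^{ij},\pm\delta)\in O^{ij}$ for all $i,j$. Lemma \ref{local} will impose one more upper bound.

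Let $B\subset\Sig$ be a maximal set that contains all the $\s^{ij}$ and whose points are at mutual distance at least $\delta$. Let $T$ be the set of odd multiples of $\delta$ in $[-1,1]$. The set of \emph{messages} is the finite set $A=B\times T\subset Z$. For $y\in Z$, let $P(y)$ be the set of messages nearest to $y$. For $y=(\tau,t)$ we have $P(y)=P_B(\tau)\times P_T(t)$, where the factors are the nearest points in $B$ and in $T$.

The set $P_T(t)$ consists of one element or two consecutive elements of $T$, within $\delta$ of $t$. By maximality of $B$, the points of $P_B(\tau)$ are within $\delta$ of $\tau$. The open $d$-dimensional balls of radius $\delta/2$ around them are disjoint and lie in a ball of radius $3\delta/2$, so there are at most $3^d$ of them. Hence
\begin{equation}\label{near}
P(y)\text{ has at most $K$ elements, all within $2\delta$ of }y.
\end{equation}

The set of \emph{actions} of player $n$ is $X_n=S_n\cup f_n(A)\subset\Sig_n$. It contains $\s^{ij}_n=f_n(\s^{ij},\delta)$. In $\hat G$, a pure strategy of player $n\in\{1,2\}$ is a pair $(x_n,a_n)\in X_n\times A$, and a pure strategy of player $n\ge3$ is an action $x_n\in X_n$. The payoffs are $G_n(x)$, where $x=(x_1,\dots,x_N)$. For $n=1,2$, identify $s_n\in S_n$ with $(s_n,a)$ for one fixed message $a$. Then $\hat G$ is obtained from $G$ by adding duplicate strategies.

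Let
\[
Y=\bigl(f_1(a_2),\,x_2,\dots,x_N,\,h(a_2)\bigr)\in Z,
\]
and note that $Y$ does not depend on the strategy of player 1. The payoffs in $\hat G^\e$ are
\begin{equation}\label{payoffs}
\begin{aligned}
\hat G^\e_1&=G_1(x)+\beta\,\one[x_1=f_1(a_2)]-\beta\,|a_1-Y|^2,\\
\hat G^\e_2&=G_2(x)+\beta\,\one[x_2=f_2(a_1)]+\beta\,\one[a_2=a_1],\\
\hat G^\e_n&=G_n(x)+\beta\,\one[x_n=f_n(a_1)]\qquad(n\ge3).
\end{aligned}
\end{equation}
The squared diameter of $Z$ is at most $2N+4$, so $\hat G^\e$ is an $\e$-perturbation of $\hat G$. We say that player 1 \emph{hears} $a_2$ and that every other player hears $a_1$.

\step{4} We show that in every equilibrium the actions form one of the prescribed profiles. Under a mixed profile of $\hat G^\e$, the actions, the messages and $Y$ are random variables. Write
\[
\s=\E x,\qquad y=(\tau,t)=\E Y\in Z.
\]
Then $\s$ is the projection of the mixed profile to $\Sig$, and
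\begin{equation}\label{mean}
\tau_1=\E f_1(a_2),\qquad \tau_n=\s_n\ \ (n\ge2),\qquad t=\E h(a_2).
\end{equation}
In \eqref{payoffs}, no term involves both a player's own action and his own message. So a pure strategy of player 1 or 2 is a best reply exactly when its action and its message are separately optimal.

\begin{lemma}\label{replies}
Against any mixed profile of $\hat G^\e$:
\begin{enumerate}
\item the optimal messages of player 1 are the elements of $P(y)$;
\item the optimal messages of player 2 are the most likely values of $a_1$;
\item if the message that player $n$ hears lies in $P(y)$ with probability one, and $L_n(f_n(a),\s)<2\eta$ for all $a\in P(y)$, then all his optimal actions lie in $f_n(P(y))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $\E|a-Y|^2=|a-y|^2+\E|y-Y|^2$, and (2) is immediate. For (3), let $b$ be the random message that player $n$ hears. Up to a constant, a given action $x_n$ earns
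\[
\beta\Pr[f_n(b)=x_n]-L_n(x_n,\s).
\]
This is at most $0$ if $x_n\notin f_n(P(y))$. By \eqref{near}, $b$ takes some value $a\in P(y)$ with probability at least $1/K$. The action $f_n(a)$ earns more than $\beta/K-2\eta=0$.
\end{proof}

\begin{lemma}\label{local}
For all sufficiently small $\delta$, each equilibrium of $\hat G^\e$ satisfies the following for some $i,j$. Both messages lie in $P(y)$ with probability one, $P(y)\subset O^{ij}$, and $x=\s^{ij}$ with probability one.
\end{lemma}

\begin{proof}
Fix an equilibrium and let $P=P(y)$. By Lemma \ref{replies}(1), $a_1\in P$ with probability one. By Lemma \ref{replies}(2), the same holds for $a_2$.

Write $v\approx w$ if $|v-w|$ is bounded by a function of $\delta$ that tends to $0$ with $\delta$ and does not depend on the equilibrium. By \eqref{near} and uniform continuity, $F(a)\approx F(y)$ for all $a\in P$. The same is then true of any average of these values, so \eqref{mean} gives
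\[
\tau_1\approx f_1(y),\qquad t\approx h(y).
\]
Recall also from Lemma \ref{map}(1) that $L_n(f_n(y),\tau)<\eta$ for every $n$.

Consider player 1 first. Since $\s_{-1}=\tau_{-1}$, for $a\in P$ we have
\[
L_1(f_1(a),\s)=L_1(f_1(a),\tau)\approx L_1(f_1(y),\tau)<\eta.
\]
For small $\delta$, Lemma \ref{replies}(3) shows that $x_1\in f_1(P)$ with probability one. Therefore $\s_1\approx f_1(y)\approx\tau_1$, and so $\s\approx\tau$.

It follows that $L_n(f_n(a),\s)\approx L_n(f_n(y),\tau)<\eta$ for all $n\ge2$ and $a\in P$. For small $\delta$, Lemma \ref{replies}(3) now shows that $x_n\in f_n(P)$ with probability one. Hence $\tau_n=\s_n\approx f_n(y)$ for $n\ge2$.

We have shown that $y\approx F(y)$. By compactness and Lemma \ref{map}(2), $|z-F(z)|$ is bounded away from zero outside any neighborhood of the set of the $z^{ij}$. So for small $\delta$, the point $y$ is so close to some $z^{ij}$ that $P\subset O^{ij}$. Then $f_n(P)=\{\s^{ij}_n\}$, and $x_n=\s^{ij}_n$ with probability one for every $n$.
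\end{proof}

\step{5} Fix $\delta$ as in Lemma \ref{local}. Let $\hat\s^{ij}$ be the profile in which each player $n$ takes the action $\s^{ij}_n$, and each of players 1 and 2 sends the messages $(\s^{ij},\delta)$ and $(\s^{ij},-\delta)$ with equal probability. It projects to $\s^{ij}$. The next two lemmas complete the proof of the theorem.

\begin{lemma}\label{unique}
Every equilibrium of $\hat G^\e$ is one of the $\hat\s^{ij}$.
\end{lemma}

\begin{proof}
Take an equilibrium, and let $i,j$ be given by Lemma \ref{local}. By \eqref{mean}, $\tau=\s^{ij}$. This point belongs to $B$, so $P(y)=\{\s^{ij}\}\times P_T(t)$. Write $a_2=(\s^{ij},t_2)$ and $\mu=\E t_2$. Then $t=-3r_{ij}\mu$ by \eqref{mean}. Since $t_2\in P_T(t)$, we have $|t_2-t|\le\delta$ with probability one, and hence
\[
2|\mu|\le|1+3r_{ij}|\,|\mu|=|\mu-t|\le\delta.
\]
Every element of $T$ has absolute value at least $\delta$, so $t_2$ must take values of both signs. This forces $P_T(t)=\{-\delta,\delta\}$. Therefore $t=0$ and $\mu=0$, and player 2 sends the two messages of $P(y)$ with equal probability. Both are then optimal for him. By Lemma \ref{replies}(2), player 1 also sends them with equal probability.
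\end{proof}

\begin{lemma}\label{index}
Each $\hat\s^{ij}$ is an equilibrium of $\hat G^\e$, and its index is $r_{ij}$.
\end{lemma}

\begin{proof}
At $\hat\s^{ij}$ we have $\s=\s^{ij}$, $y=z^{ij}$ and $P(y)=\{(\s^{ij},\delta),(\s^{ij},-\delta)\}$. Moreover $f_n(P(y))=\{\s^{ij}_n\}$ and $L_n(\s^{ij}_n,\s^{ij})<\eta$. By Lemma \ref{replies}, the pure best replies of each player are exactly the strategies in the support of $\hat\s^{ij}_n$. So $\hat\s^{ij}$ is an equilibrium, and it is isolated by Lemma \ref{unique}.

By (I5), we may compute its index after deleting all other strategies. The actions are then fixed, and players 1 and 2 choose the last coordinates $t_1,t_2\in\{-\delta,\delta\}$ of their messages. Up to additive constants, their payoffs are $-\beta(t_1+3r_{ij}t_2)^2$ and $\beta\,\one[t_1=t_2]$. The first of these is $-6\beta r_{ij}t_1t_2$ plus a constant. So this game has the same best-reply correspondence as \eqref{twobytwo} with $r=r_{ij}$.

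If $r_{ij}=+1$, uniform mixing is its only equilibrium. If $r_{ij}=-1$, it has exactly two further equilibria, both strict. In either case (I4) shows that uniform mixing has index $r_{ij}$.
\end{proof}

\section*{Appendix: Proof of Corollary \ref{cor}}

Take the neighborhoods $V_i$ that Step 1 gives for $\e/2$, and let $\s^{ij}\in V_i$ be distinct. Let $\s^\circ$ be the barycenter of $\Sig$, and put $\tilde\s^{ij}=(1-\alpha)\s^{ij}+\alpha\s^\circ$. Choose $\alpha\in(0,1)$ so small that $\tilde\s^{ij}\in U_i$ for all $i,j$, and that moving each player's strategy by at most $\sqrt2\,\alpha$ changes no payoff of $G$ by more than $\e/2$. Construct $\hat G$ and $\hat G^{\e/2}$ as above for the distinct profiles $\tilde\s^{ij}$.

Define $\pi_n:X_n\to\Sig_n$ by $\pi_n(\tilde\s^{ij}_n)=\s^{ij}_n$ for all $i,j$, and $\pi_n(x_n)=x_n$ for every other action. This is well defined because $\tilde\s^{ij}_n$ determines $\s^{ij}_n$. The map $\pi_n$ fixes $S_n$, since the $\tilde\s^{ij}_n$ are completely mixed, and it moves no action by more than $\sqrt2\,\alpha$.

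Let $\hat G'$ have the same strategies as $\hat G$ and payoffs $G_n(\pi_1(x_1),\dots,\pi_N(x_N))$. Then $\hat G'$ is obtained from $G$ by adding duplicate strategies, and $\hat G^{\e/2}$ is an $\e$-perturbation of $\hat G'$. Under the projection of $\hat G'$, the equilibrium with actions $\tilde\s^{ij}$, which has index $r_{ij}$, is sent to $\s^{ij}$. \qed

\end{document}
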